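\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{namedtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gasch}[1]{\mathcal G(#1)}
\newcommand{\loc}[1]{\mathcal L(#1)}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\zent}{Z}
\DeclareMathOperator{\fit}{F}
\DeclareMathOperator{\nor}{N}
\DeclareMathOperator{\cen}{C}
\DeclareMathOperator{\core}{O}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
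\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Lift}{Lift}

\title{Gaschütz's theorem and the complexity of complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aivazidis and Sambale have determined the finite groups $N$ that satisfy Gaschütz's complement theorem. We show that, for solvable or simple $N$, this property governs the complexity of deciding whether a permutation group splits over a normal subgroup isomorphic to $N$. The problem can be solved in polynomial time if Gaschütz's theorem holds for $N$, and it is NP-complete otherwise. For every finite group $N$ we prove the same dichotomy, with a $p$-local form of the property as the dividing line. We obtain corresponding dichotomies for the number of complements and for normal complements.
\end{abstract}

\maketitle

\section{Introduction}

Groups are finite unless stated otherwise. We say that $G$ \emph{splits over} a normal subgroup $N$ if $N$ has a \emph{complement}, that is, a subgroup $C$ with $G=NC$ and $N\cap C=1$. A basic aim of extension theory is to find usable criteria for splitting. The model for such a criterion is the following.

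\begin{namedtheorem}[Gaschütz \cite{Ga}]
Suppose that $N\unlhd G$ is abelian, $N\le H\le G$, and $[G:H]$ is coprime to $|N|$. If $H$ splits over $N$, then so does $G$.
\end{namedtheorem}

A standard consequence is that $G$ splits over an abelian normal subgroup $N$ as soon as $P$ splits over $N$ for every Sylow subgroup $P/N$ of $G/N$.

Gaschütz and Brandis asked what can be said for non-abelian $N$ (see \cite[Introduction]{Sa1}). Write $\gasch N$, and say that \emph{Gaschütz's theorem holds for} $N$, if the implication above is true for all $G$ and $H$. Sambale \cite{Sa1} proved $\gasch N$ for groups with abelian Sylow subgroups. Aivazidis and Sambale then found all groups with this property. Let $\gamma_x$ denote conjugation by $x$, and put
\[
U_N\coloneqq\hol(N)/\{(d^{-1},\gamma_d):d\in N'\},\qquad T_N\coloneqq\aut(N)/\gamma(N').
\]

\begin{theorem}[Aivazidis--Sambale {\cite[main theorem and Theorem~3.1]{AS}}]\label{thm:AS}
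If $\zent(N)\cap N'\ne1$, then $\gasch N$ fails. If $\zent(N)\cap N'=1$, then $N$ embeds as a normal subgroup of $U_N$ with quotient $T_N$, and the following hold.
\begin{enumerate}
\item $\gasch N$ holds if and only if $U_N$ splits over $N$.
\item $U_N/N'$ splits over $N/N'$.
\item If $N\unlhd G$ and $L/N'$ is a complement of $N/N'$ in $G/N'$, then the extension $G$ of $N$ is the fiber product of $U_N\to T_N$ and the map $G/N\cong L/N'\to T_N$ induced by conjugation.
\end{enumerate}
\end{theorem}

This tells us when one particular criterion works. It leaves open whether, for the remaining groups $N$, some other efficient criterion can take its place. We answer this question for every $N$, in the standard setting of computational group theory. Permutation groups are given by generators, and for a fixed group $N$ we consider the following problem.
\begin{quote}
$\Comp(N)$: Given a permutation group $G$ and an embedding of $N$ as a normal subgroup of $G$, decide whether $G$ splits over $N$.
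\end{quote}

\begin{maintheorem}\label{thm:A}
Let $N$ be a solvable or simple group. If Gaschütz's theorem holds for $N$, then $\Comp(N)$ can be solved in polynomial time. Otherwise, $\Comp(N)$ is NP-complete.
\end{maintheorem}

For these groups, then, no efficient criterion exists where Gaschütz's fails, unless $\mathrm P=\mathrm{NP}$. By \cite{Sa1,AS}, the problem is NP-complete for every non-abelian nilpotent group, for $A_6$, and for $(C_3^2\rtimes Q_8)\times C_2$. In particular, it is already NP-complete for normal subgroups of order $8$. For non-abelian simple $N$, the property $\gasch N$ means that $\aut(N)$ splits over $\inn(N)$, and these groups are listed in \cite{LMM}.

For arbitrary $N$ we need a local version of $\gasch N$. If $N\unlhd E$ and $S\le E$, an \emph{$N$-map} on $S$ is a homomorphism $\psi\colon S\to E$ with $\psi(s)\in sN$ for all $s\in S$. By Theorem~\ref{thm:AS}, $\gasch N$ says that $\zent(N)\cap N'=1$ and some $N$-map on $U_N$ is trivial on $N'$. We call $(E,N)$ \emph{tame} if, for every subgroup $P\le N$ of prime power order, some $N$-map on $\nor_E(P)$ is trivial on $P'$. We write $\loc N$ if $\zent(N)\cap N'=1$ and $(U_N,N)$ is tame.

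\begin{maintheorem}\label{thm:B}
Let $N$ be any group. If $\loc N$ holds, then $\Comp(N)$ can be solved in polynomial time. Otherwise, $\Comp(N)$ is NP-complete, even for permutation groups whose orbit lengths are bounded in terms of $N$.
\end{maintheorem}

The same method settles two related problems.

\begin{maintheorem}\label{thm:C}
Fix groups $N$ and $H$.
\begin{enumerate}
\item The number of complements of $N$ in a permutation group $G\unrhd N$ can be computed in polynomial time if all Sylow subgroups of $N$ are abelian. Otherwise, computing it is \#P-hard under Turing reductions.
\item Whether $H$ has a normal complement in a permutation group $G\ge H$ can be decided in polynomial time if the Fitting subgroup $\fit(H)$ is abelian. Otherwise, this problem is NP-complete.
\end{enumerate}
\end{maintheorem}

Complements of abelian normal subgroups are found by linear algebra; see \cite{CNW} and \cite[Proposition~4.5]{Wi}. Goldmann and Russell \cite{GR} proved that solving systems of equations over any fixed non-abelian group is NP-complete. Their problem concerns homomorphisms from finitely presented groups, and permutation groups behave differently, as Theorem~\ref{thm:C} shows for $S_3$. The closest earlier hardness result we know is due to Samperton and Weiß \cite{SW}. They show that counting homomorphisms to a fixed non-abelian group is \#P-hard, and that for nilpotent targets the source may be a permutation group. This gives the nilpotent case of Theorem~\ref{thm:C}(i). Theorem~\ref{thm:A} was suggested by the resemblance between the cyclic shift in \cite[Theorem~2.1]{AS} and the cyclic terms of Barto and Kozik \cite{BK} in constraint satisfaction.

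The proof has two main parts. In Section~\ref{sec:alg} we count homomorphisms onto a fixed group under a commutativity assumption on a Fitting subgroup. In Section~\ref{sec:hard} we use an arbitrary non-abelian normal $p$-subgroup to encode graph colorings. Section~\ref{sec:lift} shows that one of the two always applies, and Section~\ref{sec:main} deduces the theorems. The final section gives an example showing that the hypothesis of Theorem~\ref{thm:A} cannot be dropped unless $\mathrm P=\mathrm{NP}$. The classification of finite simple groups enters through the simple case of Theorem~\ref{thm:A} and through the known algorithm for chief series.

\section{Lifting homomorphisms in polynomial time}\label{sec:alg}

The following can be computed in polynomial time for permutation groups (see \cite{KL} and \cite[Section~3.1]{Se}): orders, membership, a presentation, a word in the generators of that presentation for a given element, kernels of homomorphisms to permutation groups, and a chief series. In particular, all our decision problems lie in NP.

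We can also form quotients by normal subgroups of bounded order. Indeed, if $M\unlhd G\le S_n$, then $G/M$ acts faithfully on the $M$-orbits of $|M|$-tuples of points. For if $g\notin M$, choose for each $x\in M$ a point $i_x$ with $g(i_x)\ne x(i_x)$. Then $g$ moves the $M$-orbit of $(i_x)_{x\in M}$.

Given $\pi\colon E\to T$ and $\alpha\colon Q\to T$, a \emph{lift} of $\alpha$ is a homomorphism $\beta\colon Q\to E$ with $\pi\beta=\alpha$. The next lemma is the usual cocycle computation.

\begin{lemma}\label{lem:linear}
Let $Q$ and $S$ be permutation groups, let $V\unlhd S$ be abelian of bounded order, and let $\alpha\colon Q\to S/V$ be a homomorphism. Let $(q_i,s_i)\in Q\times S$ be given pairs. In polynomial time one can count the lifts $\beta\colon Q\to S$ of $\alpha$ with $\beta(q_i)=s_i$ for all $i$, and find one if it exists.
\end{lemma}

\begin{proof}
Compute a presentation of $Q$ on generators $x_1,\dots,x_k$, and choose $u_j\in S$ with $\alpha(x_j)=u_jV$. A lift sends $x_j$ to $v_ju_j$ for some $v=(v_j)\in V^k$. For each word $w$ we have
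\[
w(v_1u_1,\dots,v_ku_k)=\mu_w(v)\,w(u_1,\dots,u_k),
\]
where $\mu_w\colon V^k\to V$ is a homomorphism that can be computed by evaluating $w$. So the relators and the conditions $\beta(q_i)=s_i$ form a system of linear congruences of polynomial size.
\end{proof}

\begin{proposition}\label{prop:alg}
Fix groups $N\unlhd E$ and $S\le E$ such that $F\coloneqq\fit(S\cap N)$ is abelian. Given a permutation group $Q$, a homomorphism $\alpha\colon Q\to E/N$ and pairs $(q_i,s_i)\in Q\times S$, one can count in polynomial time the lifts $\beta$ of $\alpha$ with $\beta(Q)=S$ and $\beta(q_i)=s_i$ for all $i$.
\end{proposition}

\begin{proof}
Compute a chief series of $Q$. Let $\mathcal C$ be the list of the centralizers in $Q$ of those factors of the series that have order at most $|S|$. It has at most $\log_2|Q|$ members. Each is the kernel of an action on at most $|S|$ points, and so can be computed.

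Let $\beta$ be a lift with image $S$. The group $\fit(S)$ is the intersection of the centralizers of the factors of a chief series of $S$. These factors pull back under $\beta$ to chief factors of $Q$. By the Jordan--Hölder theorem, they are $Q$-isomorphic to factors of the computed series. Since $F=\fit(S)\cap N$, we obtain
\[
\beta^{-1}(F)=\ker\alpha\cap C_1\cap\dots\cap C_l\qquad\text{with }C_j\in\mathcal C,\ l\le\log_2|S|.
\]
As $S$ is fixed, there are only polynomially many such intersections, and each has bounded index in $Q$. Hence we can list all epimorphisms $\bar\beta\colon Q\to S/F$ that lift $\alpha$ and have one of these intersections as kernel.

For each $\bar\beta$ in the list and each $S_0\le S$ with $S_0F=S$, Lemma~\ref{lem:linear} counts the lifts of $\bar\beta$ with the prescribed values and with image contained in $S_0$. Möbius inversion over the subgroups $S_0$ gives the number with image $S$. Now sum over $\bar\beta$.
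\end{proof}

\section{Colorings and retractions}\label{sec:hard}

A \emph{coloring} of a graph is a proper vertex coloring with three colors. Deciding whether one exists is NP-complete, and counting them is \#P-complete \cite{Li}. A \emph{retraction} of a group onto a subgroup $S$ is a homomorphism to $S$ that fixes $S$ elementwise.

\begin{theorem}\label{thm:encode}
Fix a group $S$ with a non-abelian normal $p$-subgroup $F$. From a graph $\Gamma$ with $m\ge1$ vertices one can construct in polynomial time a permutation group $Q\ge S$ with the following properties.
\begin{enumerate}
\item The orbit lengths of $Q$ are bounded in terms of $S$.
\item $Q$ has a normal $p$-subgroup $K$ with $Q=KS$ and $K\cap S=F$, and the map $Q\to Q/K\cong S/F$ is known.
\item There is a retraction $\rho\colon Q\to S$ with $\rho(K)\le F$ if and only if $\Gamma$ has a coloring.
\item If $S=F$, then $\zent(S)\le\zent(Q)$, and the number of retractions $Q\to S$ is $\nu$ times the number of colorings, where $\nu>0$ depends only on $S$ and $m$.
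\end{enumerate}
\end{theorem}

The difficulty is that a quotient of a permutation group may need exponentially many points. We therefore impose relations only in one central layer of $K$, and we choose them so that they can be detected in quotients of bounded order. The group $B$ below is a cube group in the sense of Host and Kra \cite{HK}. A related embedding of nilpotent groups into products of small groups is used in \cite{SW}.

\begin{proof}
Let $F=F_1>F_2>\dots>F_{c+1}=1$ be the lower central series, so that $c\ge2$. Put $F_0\coloneqq S$ and $F_j\coloneqq1$ for $j>c$. Then $[F_i,F_j]\le F_{i+j}$ for all $i,j\ge0$.

\emph{Step 1: a system of quadratic equations.}

Let $1,\dots,m$ be the vertices of $\Gamma$. Let $X$ consist of the variables $t_0,\dots,t_m$ and $y_{ij}$, where $1\le i\le m$ and $1\le j\le3$. Let $f_1,\dots,f_e$ be the following polynomials over $\FF_p$:
\begin{gather*}
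t_0t_1-1,\qquad t_it_{i+1}-t_i\quad(1\le i<m),\qquad y_{i1}+y_{i2}+y_{i3}-t_i\quad(1\le i\le m),\\
y_{ij}y_{ik}\quad(j<k),\qquad y_{ij}y_{i'j}\quad(\{i,i'\}\text{ an edge}).
\end{gather*}
Identify the set $\Omega$ of subsets of $X$ with $\{0,1\}^X$. At a common zero in $\Omega$, every $t_i$ is $1$, and for each vertex $i$ exactly one $y_{ij}$ is $1$. Thus the common zeros in $\Omega$ correspond bijectively to the colorings.

Let $\mathcal R$ be the space of multilinear polynomials of degree at most $c$, viewed as functions $\Omega\to\FF_p$. Let $I\le\mathcal R$ be the linear span of the $f_s$. The coefficient of $\prod_{a\in J}a$ in $f\in\mathcal R$ is
\[
\partial_J(f)=\sum_{\omega\subseteq J}(-1)^{|J\setminus\omega|}f(\omega).
\]
Let $J_s\neq\varnothing$ be the set of variables in the first monomial of $f_s$, as displayed above. This monomial occurs in no other polynomial of the list. For $|J|\le c$ define
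\[
\lambda_J(f)\coloneqq\partial_J\Bigl(f-\sum_s\partial_{J_s}(f)f_s\Bigr).
\]
Since $\partial_{J_s}(f_{s'})=\delta_{ss'}$, every $f\in\mathcal R$ satisfies
\begin{equation}\label{eq:I}
f\in I\iff\lambda_J(f)=0\text{ for all }J\text{ with }|J|\le c.
\end{equation}
In particular $1\notin I$, because $\lambda_\varnothing(1)=1$.

Every monomial, including $1$, occurs in at most two of the $f_s$. Hence $\lambda_J$ is a linear combination of $\partial_J$ and at most two of the $\partial_{J_s}$. Allowing zero coefficients, we can write
\begin{equation}\label{eq:local}
\lambda_J(f)=\sum_{\omega\in\Delta_J}\lambda_{J,\omega}f(\omega),\qquad J\in\Delta_J\subseteq\Omega,\quad|\Delta_J|\le2^c+8.
\end{equation}

\emph{Step 2: a group of functions.}

For $x\in S$ and $J\subseteq X$, define $x_J\in S^\Omega$ by $x_J(\omega)=x$ if $J\subseteq\omega$, and $x_J(\omega)=1$ otherwise. Then
\begin{equation}\label{eq:comm}
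[x_J,y_L]=[x,y]_{J\cup L}.
\end{equation}
Put
\[
B\coloneqq\langle x_J:J\subseteq X,\ x\in F_{|J|}\rangle,\qquad B_1\coloneqq B\cap F^\Omega.
\]
Only polynomially many of these generators are non-trivial. We identify $S$ with the constant functions. Every element of $B$ is constant modulo $F$, so $B=B_1S$ and $B_1\cap S=F$.

List the subsets of $X$ by non-decreasing size. By \eqref{eq:comm}, the generators belonging to any final segment of the list generate a normal subgroup of $B$. Hence every $g\in B$ is an ordered product
\begin{equation}\label{eq:normal}
g=\prod_{|J|\le c}\bigl(x^{(J)}\bigr)_J,\qquad x^{(J)}\in F_{|J|}.
\end{equation}
The value $g(J)$ is the ordered product of the $x^{(L)}$ with $L\subseteq J$. By induction on $|J|$, any subgroup of $S$ that contains $g(J)$ for all $|J|\le c$ contains all the $x^{(J)}$.

\emph{Step 3: a retraction of $B$ determines a point of $\Omega$.}

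Let $\mathcal E$ be the set of endomorphisms $\varphi$ of $F$ such that
\[
[\varphi(x),y]=\varphi([x,y])=[x,\varphi(y)]\qquad(x,y\in F).
\]
For $\varphi,\psi\in\mathcal E$ we have $\varphi\psi([x,y])=[\varphi(x),\psi(y)]=\psi\varphi([x,y])$. If $\psi=\varphi$, the middle term is $\varphi([x,y])$. So the members of $\mathcal E$ restrict to commuting idempotents on $F'$. They also preserve $\zent(F)$, and therefore act on the non-trivial elementary abelian group
\[
Z_0\coloneqq\{x\in\zent(F)\cap F':x^p=1\}.
\]
Fix a common eigenvector $1\ne z\in Z_0$. Then $\varphi(z)\in\{1,z\}$ for all $\varphi\in\mathcal E$.

For $u\in Z_0$ and $f\in\mathcal R$, let $u^f$ be the function $\omega\mapsto u^{f(\omega)}$. It lies in $B$ if $\deg f\le2$, because $u\in F_2$.

Let $\rho\colon B\to S$ be a retraction with $\rho(B_1)\le F$. For $a\in X$ define $\varphi_a\colon F\to F$ by $\varphi_a(x)\coloneqq\rho(x_{\{a\}})$. Applying $\rho$ to $[x_{\{a\}},y]=[x,y]_{\{a\}}=[x,y_{\{a\}}]$ shows that $\varphi_a\in\mathcal E$. Moreover,
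\[
\rho([x,y]_{\{a,b\}})=[\varphi_a(x),\varphi_b(y)]=\varphi_a\varphi_b([x,y]).
\]
As $z\in F'$, it follows that $\rho(z_{\{a,b\}})=\varphi_a\varphi_b(z)$. With $\omega_\rho\coloneqq\{a\in X:\varphi_a(z)=z\}$ we obtain
\begin{equation}\label{eq:decode}
\rho(z^f)=z^{f(\omega_\rho)}\qquad(f\in\mathcal R,\ \deg f\le2).
\end{equation}

\emph{Step 4: the permutation group $Q$.}

Let $Z\le Z_0$ be the normal closure of $z$ in $S$, with basis $z_1,\dots,z_d$. Put
\[
Z^I\coloneqq\{z_1^{h_1}\cdots z_d^{h_d}:h_1,\dots,h_d\in I\}\le B_1.
\]
For $|J|\le c$, let $S_J$ be the group of functions $\Delta_J\to S$ that are constant modulo $F$. Let $Z_J$ consist of the functions $h\colon\Delta_J\to Z$ with $\prod_\omega h(\omega)^{\lambda_{J,\omega}}=1$. Since $F$ centralizes $Z$, an element of $S_J$ induces the same automorphism of $Z$ in each coordinate. Hence $Z_J\unlhd S_J$, and restriction gives a homomorphism
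\[
B\longrightarrow\prod_{|J|\le c}S_J/Z_J.
\]

We claim that its kernel is $Z^I$. It contains $Z^I$ by \eqref{eq:I} and \eqref{eq:local}. Conversely, let $g$ lie in the kernel. Since $J\in\Delta_J$, we have $g(J)\in Z$ for all $|J|\le c$. By Step~2, all $x^{(J)}$ in \eqref{eq:normal} lie in $Z$. So $g=z_1^{h_1}\cdots z_d^{h_d}$ with $h_i\in\mathcal R$. The definition of $Z_J$ gives $\lambda_J(h_i)=0$ for all $i$ and $J$. Thus $h_i\in I$ by \eqref{eq:I}, which proves the claim.

The group $Q\coloneqq B/Z^I$ therefore acts faithfully on the disjoint union of the groups $S_J/Z_J$. There are $O(|X|^c)$ of them, each of order at most $|S|^{2^c+8}$. The permutation induced by a generator of $B$ is read off from its values on the sets $\Delta_J$, so $Q$ is constructed in polynomial time. As $1\notin I$, we have $S\cap Z^I=1$, and $S$ embeds in $Q$. With $K\coloneqq B_1/Z^I$, this proves (i) and (ii).

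\emph{Step 5: conclusion.}

If $\omega\in\Omega$ is a common zero of the $f_s$, then evaluation at $\omega$ is trivial on $Z^I$ and induces a retraction as in (iii). Conversely, such a retraction gives a retraction $\rho$ of $B$ as in Step~3 that is trivial on every $z^{f_s}$. By \eqref{eq:decode}, $\omega_\rho$ is a common zero. This proves (iii).

Now let $S=F$. Then $\zent(S)$ is central in $B$, and $Z=\langle z\rangle$. By \eqref{eq:decode}, a retraction $\rho\colon B\to S$ factors through $Q$ if and only if $\omega_\rho$ is a common zero. For $a\in X$, flipping the coordinate $a$ of $\Omega$ induces an automorphism $\tau_a$ of $S^\Omega$. It fixes $x_J$ if $a\notin J$, and sends $x_J$ to $x_{J\setminus\{a\}}x_J^{-1}$ otherwise. So $\tau_a$ preserves $B$ and fixes $S$ elementwise, and $\omega_{\rho\tau_a}$ differs from $\omega_\rho$ exactly at $a$. Hence all fibers of $\rho\mapsto\omega_\rho$ have the same size $\nu>0$. Since $B$ depends only on $S$ and $m$, we obtain (iv).
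\end{proof}

\section{A dichotomy for lifting problems}\label{sec:lift}

Fix $N\unlhd E$ and put $T\coloneqq E/N$. Let $\Lift(E,N)$ be the problem of deciding whether a given homomorphism $\alpha$ from a permutation group $Q$ to $T$ lifts to $E$.

We call $S\le E$ \emph{rigid} if every $N$-map on $S$ is injective. This is the analogue of a core of a graph \cite{HN}. If $\beta$ is a lift of $\alpha$ with $|\beta(Q)|$ minimal, then $\beta(Q)$ is rigid, since $\beta$ followed by an $N$-map is again a lift. Note also that $\psi(S)\cap N=\psi(S\cap N)$ for every $N$-map $\psi$ on $S$.

\begin{theorem}\label{thm:lift}
The following conditions are equivalent.
\begin{enumerate}
\item $(E,N)$ is tame.
\item $\fit(S\cap N)$ is abelian for every rigid subgroup $S\le E$.
\end{enumerate}
If they hold, then $\Lift(E,N)$ can be solved in polynomial time. Otherwise, it is NP-complete, even for groups $Q$ with bounded orbit lengths.
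\end{theorem}

\begin{proof}
Assume (i). Let $S$ be rigid, let $p$ be a prime, and put $P\coloneqq\core_p(S\cap N)$. Since $S\le\nor_E(P)$, some $N$-map on $S$ is trivial on $P'$. Thus $P'=1$, and (ii) follows.

Assume (ii), and let $P\le N$ be a $p$-subgroup. Choose an $N$-map $\psi$ on $\nor_E(P)$ whose image $S$ has minimal order. Then $S$ is rigid, and $\psi(P)$ is a normal $p$-subgroup of $S\cap N$. So $\psi(P')=1$, which gives (i).

If $\alpha$ has a lift, then it has one with rigid image. Under (ii), Proposition~\ref{prop:alg} tests this in polynomial time for each rigid subgroup.

Suppose finally that (ii) fails. Then, for some prime $p$, there is a rigid subgroup $S$ for which $F\coloneqq\core_p(S\cap N)$ is non-abelian. Choose such an $S$ of \emph{maximal} order. Given a graph $\Gamma$, construct $Q$ and $K$ by Theorem~\ref{thm:encode}, and let $\alpha$ be the composite $Q\to S/F\to T$. If $\Gamma$ has a coloring, the retraction in Theorem~\ref{thm:encode}(iii) lifts $\alpha$.

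Conversely, suppose that $\alpha$ lifts. Choose a lift $\beta$ with rigid image $S_1$. The restriction $\beta|_S$ is an $N$-map, so it is injective. Now $\beta(K)$ is a normal $p$-subgroup of $S_1\cap N$ containing $\beta(F)\cong F$. Thus $\core_p(S_1\cap N)$ is non-abelian, and the choice of $S$ forces $S_1=\beta(S)$. It follows that
\[
\beta(K)\le\core_p(S_1\cap N)=\beta(F).
\]
So $(\beta|_S)^{-1}\beta$ is a retraction $Q\to S$ that maps $K$ into $F$, and $\Gamma$ has a coloring.
\end{proof}

To pass from tameness to splitting, we use Gaschütz's original theorem.

\begin{proposition}\label{prop:split}
Suppose that $(E,N)$ is tame and that $E/N'$ splits over $N/N'$. Let $H\le E$ be such that $M\coloneqq H\cap N$ is solvable. Assume that for each prime $r$ one of the following holds:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $H$ contains a Sylow $r$-subgroup of $E$;
\item $H$ has a subgroup $C$ with $r\nmid[E:CN]$ and $C\cap N\le M'$.
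\end{enumerate}
Then $E$ splits over $N$. Such a subgroup $H$ exists if $N$ is solvable or $E/N$ has prime power order.
\end{proposition}

\begin{proof}
For the last sentence, take $H=E$ in the first case. In the second, take a Sylow $p$-subgroup of $E$, where $E/N$ is a $p$-group, and use $C=1$ for $r\ne p$.

In general, the hypotheses imply $HN=E$. Choose an $N$-map $\theta$ on $H$ with rigid image $S$. Then $SN=E$, and $V\coloneqq S\cap N=\theta(M)$ is solvable. It suffices to show that $S$ splits over $V$.

\emph{Step 1: $V$ is abelian.}

By Theorem~\ref{thm:lift}, $F\coloneqq\fit(V)$ is abelian. Suppose that $F<V$. Let $R/F\le V/F$ be a minimal normal subgroup of $S/F$. It is an $r$-group for some prime $r$. Write $R=AR_0$, where $A\coloneqq\core_{r'}(F)$ and $R_0$ is a Sylow $r$-subgroup of $R$.

The group $W\coloneqq[A,R_0]=[A,R]$ is normal in $S$. It is non-trivial, because $R$ is not nilpotent. Coprime action gives $A=W\times\cen_A(R_0)$. By the Frattini argument,
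\[
S=A\nor_S(R_0)=W\nor_S(R_0),\qquad\text{and}\qquad W\cap\nor_S(R_0)=\cen_W(R_0)=1.
\]
The projection $S\to\nor_S(R_0)$ with kernel $W\le N$ is an $N$-map. This contradicts the rigidity of $S$.

\emph{Step 2: $S$ splits over $V$.}

By Gaschütz's theorem, it suffices to find for each prime $r$ a subgroup of $S$ that meets $V$ trivially and whose image in $T$ has index prime to $r$. In case (b), $\theta(C)$ is such a subgroup, since $\theta(M')=1$.

In case (a), let $R\le H$ be a Sylow $r$-subgroup of $E$. Let bars denote images in $S/\core_{r'}(V)$. The fiber product $\bar S\times_TE$ has the abelian normal $r$-subgroup $\bar V\times1$. The subgroup $\bar S\times_TR$ has index $[E:R]$, and $\{(\overline{\theta(x)},x):x\in R\}$ is a complement of $\bar V\times1$ in it. By Gaschütz's theorem, $\bar V\times1$ has a complement in $\bar S\times_TE$.

This complement is the graph of a homomorphism $\eta\colon E\to\bar S$ that is compatible with the maps to $T$. As $\eta(N)\le\bar V$, we have $\eta(N')=1$. Choose $L\le E$ with $NL=E$ and $N\cap L=N'$. Then $\eta(L)$ is a complement of $\bar V$ in $\bar S$. A Sylow $r$-subgroup of its preimage in $S$ has the required properties.
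\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Let $N\unlhd E$ and $\alpha\colon Q\to T=E/N$. The complements of $N\times1$ in $E\times_TQ$ are exactly the graphs of the lifts of $\alpha$. If $Q$ has degree $n$, this fiber product acts faithfully on $|E|+n$ points. Thus $\Lift(E,N)$ reduces to $\Comp(N)$, and bounded orbit lengths stay bounded.

\begin{proof}[\upshape\bfseries Proof of Theorem~\ref{thm:B}]
Suppose first that $\zent(N)\cap N'=1$. If $(U_N,N)$ is not tame, then $\Comp(N)$ is NP-complete by Theorem~\ref{thm:lift} and the reduction above.

So let $(U_N,N)$ be tame, and let $G\unrhd N$ be given. Apply Lemma~\ref{lem:linear} to the identity map of $G/N$ in order to search for a complement $L/N'$ of $N/N'$ in $G/N'$. If there is none, then $G$ does not split over $N$. Otherwise, compute the map $\alpha\colon G/N\to T_N$ of Theorem~\ref{thm:AS}(iii). The complements of $N$ in $G$ correspond bijectively to the lifts of $\alpha$ to $U_N$. Their existence is decided in polynomial time by Theorem~\ref{thm:lift}.

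Now let $z\in\zent(N)\cap N'$ have prime order $p$. Let $X$ be an extraspecial $p$-group with $|X|>|N|$. Let $E\coloneqq N*X$ be the central product in which $\langle z\rangle$ is identified with $\zent(X)$. Then $E/N$ is a $p$-group, and $XN'/N'$ is a complement of $N/N'$ in $E/N'$.

Suppose that $N$ has a complement $C$ in $E$. For $x\in X$ there is a unique $\theta(x)\in N$ with $\theta(x)x\in C$. Since $X$ centralizes $N$, the map $\theta$ is a homomorphism, and $\theta(z)=z^{-1}\ne1$. Every non-trivial normal subgroup of $X$ contains $z$, so $\theta$ is injective. This contradicts $|X|>|N|$.

By Proposition~\ref{prop:split}, $(E,N)$ is therefore not tame. Again $\Comp(N)$ is NP-complete by Theorem~\ref{thm:lift}.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem~\ref{thm:A}]
If $\gasch N$ holds, then the projection of $U_N$ onto a complement of $N$ is an $N$-map that is trivial on $N$. So $\loc N$ holds. By Theorems~\ref{thm:B} and~\ref{thm:AS}, it remains to show that $\loc N$ forces $E\coloneqq U_N$ to split over $N$. By Theorem~\ref{thm:AS}(ii), we only need a subgroup $H$ as in Proposition~\ref{prop:split}. This settles the solvable case.

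Let $N$ be non-abelian simple. Then $E=\aut(N)$ (see \cite[Section~3]{AS}). We may assume that $E/N$ does not have prime power order. Hence $N$ is of Lie type, with field parameter $q=p^f$. We use the description of $E$ in \cite[Section~2.5]{GLS}: $E=\hat N\rtimes\Sigma$, where $\hat N$ is the group of inner-diagonal automorphisms and $\Sigma$ is generated by field and graph automorphisms. We may assume that $d\coloneqq[\hat N:N]>1$. Two cases remain.

\emph{Case 1: $N$ has type $A_1$, $B_n$, $C_n$, $D_n$, ${}^2D_n$ or $E_7$, with $q$ odd and $d\in\{2,4\}$.}

Let $R$ be a Sylow $2$-subgroup of $N$, and put $H\coloneqq\nor_E(R)$. Then $HN=E$, and $H\cap N$ is solvable by the odd order theorem. Condition (a) holds for $r=2$. Let $r$ be odd.

If $N=D_4(q)$, then $\nor_N(R)=R$ by \cite{Ko}. So (b) holds with $C$ a Sylow $r$-subgroup of $H$.

Otherwise, a Sylow $r$-subgroup $C$ of $\Sigma$ consists of field automorphisms. Then $\cen_N(C)$ contains the group of the same type over the parameter $q_0$, where $q=q_0^{|C|}$. This subgroup has odd index in $N$ by the order formula, since $q\equiv q_0\pmod 8$ and all quotients $(q^i\pm1)/(q_0^i\pm1)$ are odd. Hence a conjugate of $C$ centralizes $R$, and it satisfies (b).

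\emph{Case 2: $N$ has type $A_{n-1}^\epsilon$ with $n\ge3$, or $E_6^\epsilon$, where $\epsilon=\pm1$.}

Let $\mathbf G$ be the adjoint algebraic group, with standard maximal torus $\mathbf T$, Weyl group $W$ and coroot lattice $\Lambda$. Consider the commuting maps
\[
\phi\colon x_\alpha(t)\mapsto x_\alpha(t^p),\qquad\iota\colon x_\alpha(t)\mapsto x_{-\alpha}(-t).
\]
Since $-1\notin W$, the Chevalley involution $\iota$ represents the graph automorphism. Put $\sigma\coloneqq\phi^f$ if $\epsilon=1$, and $\sigma\coloneqq\iota\phi^f$ otherwise. We may take $\hat N=\mathbf G^\sigma$, and let $\Sigma$ be generated by the restrictions of $\phi$ and $\iota$.

The torus $A\coloneqq\mathbf T^\sigma$ is $\Sigma$-invariant and satisfies $AN=\hat N$. The group $A\cap N$ is the image of the corresponding torus of the simply connected group. It is thus a quotient of the $W$-module $\Lambda\otimes C_{q-\epsilon}$. The elements $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ lie in $N$ and are fixed by $\Sigma$. They generate an extension of an abelian $2$-group by $W$.

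For a solvable subgroup $W_0\le W$, let $\widetilde W_0$ be its preimage in this extension. Then
\[
H\coloneqq A\widetilde W_0\Sigma
\]
is a solvable subgroup of $E$. It remains to choose $W_0$.

In type $E_6^\epsilon$ we have $d=3$ and $3\mid q-\epsilon$. Let $W_0$ be a Sylow $3$-subgroup of $W$. The order formula gives $|\hat N|_3=3^4(q-\epsilon)_3^6=|W_0||A|_3$. So (a) holds for $r=3$. For $r\ne3$, (b) holds with $C=\Sigma$.

In type $A_{n-1}^\epsilon$, choose a divisor $k$ of $n$ that is an odd prime or equals $4$. Let $Y\le S_k$ be dihedral of order $2k$ in the first case, and $Y=S_4$ in the second. Then $W_0\coloneqq C_{n/k}\wr Y\le S_n$ is solvable, transitive, and generated by elements that have fixed points.

View $\Lambda$ as the lattice spanned by the vectors $e_i-e_j\in\mathbb Z^n$. The class of $e_{w(i)}-e_i$ modulo $[\Lambda,W_0]$ does not depend on $i$. It therefore defines a homomorphism $W_0\to\Lambda/[\Lambda,W_0]$. This homomorphism is surjective by transitivity, and it vanishes on every element with a fixed point. Hence $[\Lambda,W_0]=\Lambda$, and so
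\[
A\cap N=[A\cap N,\widetilde W_0]\le(H\cap N)'.
\]
Thus (b) holds for all $r$ with $C=A\Sigma$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem~\ref{thm:C}]
(i) Suppose that the Sylow subgroups of $N$ are abelian. Then $\zent(N)\cap N'=1$ by Taunt's theorem (see \cite[Section~3]{Sa1}). As in the proof of Theorem~\ref{thm:B}, it suffices to count lifts to $U_N$. Every nilpotent subgroup of $N$ is abelian, so Proposition~\ref{prop:alg} applies to every $S\le U_N$. Summing over $S$ gives the answer.

Now let $S$ be a non-abelian Sylow $p$-subgroup of $N$. Given a graph $\Gamma$, let $Q$ be the $p$-group obtained from Theorem~\ref{thm:encode} with $F=S$. Each $Y\le\zent(S)$ is a normal subgroup of $Q$ of bounded order. The number of complements of $N$ in $N\times Q/Y$ is $|\Hom(Q/Y,N)|$. A homomorphism is injective on $S$ exactly when it is injective on $\zent(S)$. So Möbius inversion over the subgroups $Y$ yields the number of homomorphisms $\beta\colon Q\to N$ that are injective on $S$.

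For such a $\beta$ we have $\beta(Q)=\beta(S)$, because $\beta(S)$ is a Sylow subgroup of $N$. Thus $\beta$ is, in a unique way, a retraction $Q\to S$ followed by an embedding $S\to N$. By Theorem~\ref{thm:encode}(iv), the number of these $\beta$ is the number of colorings of $\Gamma$ times a positive factor depending only on $N$, $S$ and $m$. This factor is found by running the same computation on the graph with $m$ vertices and no edges.

(ii) The normal complements of $H$ in $G$ are the kernels of the retractions $G\to H$. If $\fit(H)$ is abelian, apply Proposition~\ref{prop:alg} with $E=N=S=H$ and the pairs $(h,h)$ for $h\in H$. Otherwise, some $\core_p(H)$ is non-abelian, and we apply Theorem~\ref{thm:encode} with $S=H$ and $F=\core_p(H)$. Every retraction $Q\to H$ maps the normal $p$-subgroup $K$ into $F$. So $H$ has a normal complement in $Q$ if and only if $\Gamma$ has a coloring.
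\end{proof}

\section{An example beyond Gaschütz's theorem}

We close by showing that the local condition in Theorem~\ref{thm:B} is needed.

\begin{theorem}
There is a group $N^*$ for which Gaschütz's theorem fails, although $\Comp(N^*)$ can be solved in polynomial time.
\end{theorem}

\begin{proof}
\emph{Step 1: a tame pair that splits only locally.}

Consider the $A_5$-sets
\[
Y_3\coloneqq A_5/D_{10},\qquad Y_5\coloneqq A_5/A_4\sqcup A_5/S_3.
\]
Every proper subgroup of $A_5$ fixes a point of $Y_3$ or $Y_5$. For $p\in\{3,5\}$, elements of order $p$ have no fixed point on $Y_p$. Let $V_p$ be the group of functions $Y_p\to\mathbb Z/p^2$ that are constant modulo $p$, and put
\[
E\coloneqq(V_3\times V_5)\rtimes A_5.
\]
Reduction of the $V_p$-component gives an epimorphism $\pi_p\colon E\to\mathbb Z/p$. Let $N\coloneqq\ker\pi_3\cap\ker\pi_5$. Then $N\cong(C_3^6\times C_5^{15})\rtimes A_5$ and $T\coloneqq E/N\cong C_{15}$.

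Take $a\in A_5$ of order $p$, and let $v\in V_p$ have the values $1,\dots,1,1-p$ on each orbit of $a$. Then $t_p\coloneqq va$ has order $p$, and $\pi_p(t_p)=1$. So the preimages of both Sylow subgroups of $T$ split over $N$.

Suppose that the image of $S\le E$ in $A_5$ is proper. It fixes some $y\in Y_p$, where $p\in\{3,5\}$. Evaluating the $V_p$-component at $y$ gives a homomorphism $\chi\colon S\to\mathbb Z/p^2$ that reduces to $\pi_p$. This has two consequences.

First, $E$ does not split over $N$. A complement would be cyclic of order $15$, and $\chi$ would map it onto $\mathbb Z/p^2$.

Second, $S$ has an $N$-map with abelian image. Indeed, let $u\in\zent(E)$ be the constant function $1$ in $V_p$, and let $\{p,r\}=\{3,5\}$. Then $s\mapsto u^{\chi(s)}t_r^{\pi_r(s)}$ is such a map.

A non-abelian subgroup $P\le N$ of prime power order has a non-trivial image in $A_5$. So $\nor_E(P)$ has a proper image. It follows that $(E,N)$ is tame.

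\emph{Step 2: controlling the automorphisms.}

Let $n\coloneqq|E|$, and let $\ell>n$ be a prime. Following Cornulier, Sambale \cite[Section~3]{Sa2} constructs a group $W=P\rtimes C_{\ell-1}^n$, with $P$ an $\ell$-group, and an action of $E$ on $W$ such that $\aut(W)=\inn(W)\rtimes E$. Here $E$ permutes the $n$ cyclic factors regularly. The group $C_{\ell-1}^n$ acts faithfully on $P$ and fixes only the identity, so $\zent(W)=1$. Put
\[
E^*\coloneqq W\rtimes E=\aut(W),\qquad N^*\coloneqq W\rtimes N.
\]
The group $P$ is a normal Sylow subgroup of $N^*$. Since $\core_2(N)=1$, the centralizer of $\core_2(N^*/P)$ in $N^*/P$ is $W/P$. So $W$ is characteristic in $N^*$.

Let $N^*\unlhd G$. Conjugation on $W$ gives a homomorphism $G\to E^*$ that is the identity on $N^*$. Hence $G\cong E^*\times_T(G/N^*)$, and $G$ splits over $N^*$ if and only if the induced map $G/N^*\to T$ lifts to $E^*$. Since $E^*$ retracts onto $E$ with kernel $W$, this happens if and only if it lifts to $E$. By Theorem~\ref{thm:lift}, $\Comp(N^*)$ can be solved in polynomial time.

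Finally, $E^*$ does not split over $N^*$, whereas the preimages of the Sylow subgroups of $T$ do. By Gaschütz's theorem, $E^*/(N^*)'$ splits over $N^*/(N^*)'$. If $\gasch{N^*}$ held, then parts (i) and (iii) of Theorem~\ref{thm:AS} would give a complement of $N^*$ in $E^*$. So $\gasch{N^*}$ fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
S.~Aivazidis and B.~Sambale, \emph{Groups satisfying Gaschütz's complement theorem}, arXiv:2608.27579.

\bibitem{BK}
L.~Barto and M.~Kozik, \emph{Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci. \textbf{8} (2012), no.~1.

\bibitem{CNW}
F.~Celler, J.~Neubüser and C.~R.~B.~Wright, \emph{Some remarks on the computation of complements and normalizers in soluble groups}, Acta Appl. Math. \textbf{21} (1990), 57--76.

\bibitem{Ga}
W.~Gaschütz, \emph{Zur Erweiterungstheorie der endlichen Gruppen}, J. Reine Angew. Math. \textbf{190} (1952), 93--107.

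\bibitem{GR}
M.~Goldmann and A.~Russell, \emph{The complexity of solving equations over finite groups}, Inform. and Comput. \textbf{178} (2002), 253--262.

\bibitem{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{HN}
P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{The core of a graph}, Discrete Math. \textbf{109} (1992), 117--126.

\bibitem{HK}
B.~Host and B.~Kra, \emph{Nilpotent structures in ergodic theory}, American Mathematical Society, 2018.

\bibitem{KL}
W.~M.~Kantor and E.~M.~Luks, \emph{Computing in quotient groups}, Proc. 22nd ACM Symposium on Theory of Computing (1990), 524--534.

\bibitem{Ko}
A.~S.~Kondrat'ev, \emph{Normalizers of the Sylow 2-subgroups in finite simple groups}, Math. Notes \textbf{78} (2005), 338--346.

\bibitem{Li}
N.~Linial, \emph{Hard enumeration problems in geometry and combinatorics}, SIAM J. Algebraic Discrete Methods \textbf{7} (1986), 331--335.

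\bibitem{LMM}
A.~Lucchini, F.~Menegazzo and M.~Morigi, \emph{On the existence of a complement for a finite simple group in its automorphism group}, Illinois J. Math. \textbf{47} (2003), 395--418.

\bibitem{Sa1}
B.~Sambale, \emph{On the converse of Gaschütz' complement theorem}, J. Group Theory \textbf{26} (2023), 931--949; arXiv:2303.00254.

\bibitem{Sa2}
B.~Sambale, \emph{Characterizing inner automorphisms and realizing outer automorphisms}, arXiv:2405.02992.

\bibitem{SW}
E.~Samperton and A.~Weiß, \emph{Obstruction theory and the complexity of counting group homomorphisms}, arXiv:2602.02885.

\bibitem{Se}
\'A.~Seress, \emph{Permutation group algorithms}, Cambridge University Press, 2003.

\bibitem{Wi}
J.~B.~Wilson, \emph{Finding direct product decompositions in polynomial time}, arXiv:1005.0548.

\end{thebibliography}
\end{document}
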